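\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\AND}{$\mathcal{A-ND}$}
\newcommand{\LL}[1]{\left\|#1\right\|_{\mathcal{L}_2}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\imb}{imb}

\title{Distributed Consensus With Channel Noise and Arbitrary Link Failures: Exact Conditions for Almost Sure Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the decreasing weight consensus algorithm \AND{} of Kar and Moura tolerates channel noise, with no connectivity, stationarity, or mixing assumption on the link failures. Suppose that the links are directed and exogenous, or that they are state dependent and balanced on average. Then square summable weights $\alpha(i)$ suffice: almost surely, the noisy algorithm reaches a finite consensus whenever the noiseless algorithm reaches consensus on the same links. For exogenous undirected links and i.i.d.\ noise, we obtain a necessary and sufficient condition for consensus, valid for all weights. For directed state dependent links, square summability is not enough, and we find the exact condition that replaces it. For monotone weights, it is $\sum_i\alpha^{3/2}(i)<\infty$. When it fails, on every connected network, links that fail with arbitrarily small probability can drive all the sensors to infinity. The main tool is a maximal inequality for martingale noise filtered by an arbitrary sequence of stochastic matrices, whose constant has the optimal order in the number of sensors.
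\end{abstract}

\textbf{Keywords:} Consensus, random topology, additive noise, stochastic approximation, infinite flow, maximal inequality

\section{Introduction}
In average consensus, $N$ sensors compute the mean of their data by repeated local exchanges. When the exchanges are noisy, the usual remedy is to let the link weight $\alpha(i)$ decay. Kar and Moura~\cite{KM} analyzed this algorithm, which they call \AND, when the links also fail at random. Their main result \cite[Theorems 3 and 4]{KM} is that the sensors converge almost surely (a.s.) to a common finite random variable $\theta$. It assumes undirected links with a constant, connected mean Laplacian, noise of bounded variance, and the persistence condition $\sum_i\alpha(i)=\infty$, $\sum_i\alpha^2(i)<\infty$.

We ask what remains when the assumptions on the links are removed. The most one can hope for is that noise is harmless: \emph{if the noiseless algorithm reaches consensus on the realized links, then so does the noisy one.}

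We prove this, for all square summable weights, in two cases (Theorem~\ref{th:main}). In the first, the mean topology is exogenous, i.e., it does not react to the states or to the noise. It may be directed and otherwise arbitrary. In the second, the topology reacts to the past in any way but is balanced on average, as every undirected topology is. The noise variance may grow with the state. For the undirected model of~\cite{KM}, we then characterize consensus completely (Theorem~\ref{th:iff}).

Outside these two cases the statement is false. Links that favor the transmission of larger values convert zero mean noise into a drift. Given any bound on the imbalance of the links, we find a condition on the weights that is sufficient for noise to be harmless (Theorem~\ref{th:main}) and also necessary (Theorem~\ref{th:sharp}). With no restriction on the imbalance, and $\alpha(i)=(i+1)^{-\beta}$, the admissible range shrinks from $1/2<\beta\le1$ to exactly $2/3<\beta\le1$.

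\textbf{Comparison with existing literature.} Almost sure consensus with noise is known for fixed graphs~\cite{HM}, for balanced graphs that are jointly connected over windows of bounded length~\cite{TN09,LZ}, and for certain Markovian and switching models~\cite{HDNM}. The most general almost sure result we know is that of Li and Wang~\cite{LW}. They allow multiplicative noise and random graphs that are balanced in conditional mean. They require the graphs to be independent of the noise and uniformly conditionally jointly connected, and the weights to be monotone. Corollary~\ref{cor:bal} removes the independence and the monotonicity, and weakens the connectivity to infinite flow.

For unbalanced graphs, the closest work is that of Huang~\cite{Huang}, who showed that ergodicity of the noiseless matrix products governs \emph{mean square} consensus. That paper also allows delays and correlated noise, which we do not treat. Our first case gives the almost sure statement under ergodicity alone.

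Without noise, balanced networks reach consensus under the infinite flow condition \cite{TN11,HT}, and state dependent versions are in~\cite{TL}. Chen, Wang, Chen, and Yin~\cite{CWCY} pointed out the gap between this condition and those known with noise. They found the critical growth rate of the connectivity windows for mean square consensus when the weights must serve a worst case sequence of balanced graphs. Theorem~\ref{th:iff} decides almost sure consensus for each undirected graph sequence and each weight sequence.

The exponent $2/3$ appears as a sufficient condition in the work of Bravo and Cominetti~\cite{BC} on stochastic iterations of a fixed nonexpansive map. Our sufficient condition is a counterpart for randomly varying maps, and Theorem~\ref{th:sharp} shows that their exponent cannot be lowered. Drift caused by noise is a known difficulty in max-consensus, see~\cite{Lari}. We are not aware of an earlier exact threshold for it under decreasing weights.

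Section~\ref{sec:prelim} collects preliminaries and Section~\ref{sec:model} describes the algorithm. Section~\ref{sec:conv} proves convergence, Section~\ref{sec:nec} shows that the conditions are necessary, and Section~\ref{sec:concl} concludes. The Appendix contains the deferred proofs.

\section{Elementary Facts on Digraphs and Martingales}\label{sec:prelim}
Let $N\ge2$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum norm, $\osc(\uu)=\max_nu_n-\min_nu_n$, and $\LL{Z}=(\E Z^2)^{1/2}$. The consensus subspace $\mathcal C$ consists of the multiples of $\one$, and $\uu_\perp$ is the component of $\uu$ orthogonal to $\mathcal C$.

A weighted digraph is given by a matrix $A$ with entries in $[0,1]$ and zero diagonal, where $A_{nl}>0$ means that $n$ hears $l$. Its degrees are $d_n=\sum_lA_{nl}$ and its Laplacian is $L=\mathrm{diag}(d_1,\dots,d_N)-A$. Its \emph{imbalance} is
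\[
\imb(L)=\max_l\Big(\sum_nA_{nl}-d_l\Big)\in[0,N-1].
\]
The digraph is \emph{balanced} if $\imb(L)=0$ or, equivalently, $\one^TL=0$.

If $0\le\alpha\le1/(2N)$, then $W=I-\alpha L$ is a (row) stochastic matrix. It is strictly diagonally dominant, hence invertible, and its column sums are at most $1+\alpha\imb(L)$. A stochastic matrix increases neither $\|\cdot\|_\infty$ nor $\osc$. If its column sums are at most $1+a$, then Jensen's inequality gives
\begin{equation}\label{eq:l2}
\|W\uu\|^2\le\sum_{n,l}W_{nl}u_l^2\le(1+a)\|\uu\|^2 .
\end{equation}

Given Laplacians $L(i)$ and weights $\alpha(i)$, put
\[
W(i)=I-\alpha(i)L(i),\qquad \Phi(t,s)=W(t-1)\cdots W(s),\qquad \Phi(s,s)=I.
\]
The sequence is \emph{ergodic} if, for every $s$, $\Phi(t,s)$ converges as $t\to\infty$ to a matrix with identical rows. This says that the noiseless algorithm reaches consensus from every initial time and state. It suffices to check it for large $s$. The \emph{infinite flow graph} $G_\infty$ is the undirected graph in which $\{n,l\}$ is an edge if
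\[
\sum_i\alpha(i)\big(A_{nl}(i)+A_{ln}(i)\big)=\infty .
\]
The next lemma is essentially known \cite{TN11,HT}. The Appendix gives the short proof.

\begin{lemma}\label{lem:flow}
Suppose that every $L(i)$ is balanced and $\alpha(i)L(i)\to0$. Then, for all $s$ and $\uu$, $\Phi(t,s)\uu$ converges as $t\to\infty$, and its limit is constant on each component of $G_\infty$.
\end{lemma}

We use two classical results for a filtration $\{\F_i\}$.

\emph{L\'evy's Borel--Cantelli lemma} \cite[Ch.~VII]{Doob}. If the $Z_i$ are nonnegative, uniformly bounded, and $\F_{i+1}$-measurable, then a.s.\ $\sum_iZ_i$ and $\sum_i\E[Z_i|\F_i]$ converge or diverge together.

\emph{The Robbins--Siegmund theorem} \cite{RS}. Let $V(i),U(i)\ge0$ be adapted and let $\epsilon_i\ge0$ be summable constants. If $\E[V(i+1)|\F_i]\le(1+\epsilon_i)V(i)-U(i)+\epsilon_i$, then a.s.\ $V(i)$ has a finite limit and $\sum_iU(i)<\infty$.

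\section{Distributed Consensus over Noisy Links}\label{sec:model}
The initial state $\x(0)$ is deterministic, with average $r=\one^T\x(0)/N$. At time $i$, sensor $n$ receives $x_l(i)+v_{nl}(i)$ from each sensor $l$ that it hears, and updates
\begin{equation}\label{eq:link}
x_n(i+1)=x_n(i)+\alpha(i)\sum_lA_{nl}(i)\big[x_l(i)+v_{nl}(i)-x_n(i)\big].
\end{equation}
The weights $\alpha(i)>0$ are deterministic. In vector form, the \AND{} algorithm is
\begin{equation}\label{eq:main}
\x(i+1)=\x(i)-\alpha(i)\big[L(i)\x(i)+\n(i)\big],
\end{equation}
with $[\n(i)]_n=-\sum_lA_{nl}(i)v_{nl}(i)$. We study~\eqref{eq:main} for a general noise vector $\n(i)$. We denote by $\mathcal E$ the event that the realized sequence $\{W(i)\}$ is ergodic.

\section{\AND: Convergence under Arbitrary Link Failures}\label{sec:conv}
\subsection{Problem Formulation and Assumptions}
Let $\{\F_i\}$ be a filtration such that $L(i)$ and $\n(i)$ are $\F_{i+1}$-measurable. They need not be independent of each other or of the past. The \emph{mean Laplacian} is $\Lb(i)=\E[L(i)|\F_i]$. We write $\overline W(i)$ and $\overline\Phi(t,s)$ for the matrices built from it.

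\begin{itemize}
\item[\textbf{1)}] \textbf{Link Failures}: We consider two models.
\begin{itemize}
\item[\textbf{1.1)}] \textbf{Exogenous Mean}: Every $\Lb(i)$ is $\F_0$-measurable.

This includes a constant mean, as in~\cite{KM}. It also includes any link process independent of the $v_{nl}(i)$, since the whole process can be placed in $\F_0$.
\item[\textbf{1.2)}] \textbf{Bounded Imbalance}: $\imb(\Lb(i))\le b(i)$ a.s., for given constants $b(i)\in[0,N]$.

The choice $b\equiv0$ describes links that are balanced on average. The choice $b\equiv N$ is no restriction at all.
\end{itemize}
\item[\textbf{2)}] \textbf{Noise}: $\E[\n(i)|\F_i]=0$ and $\E\|\n(i)\|^2\le c_1+c_2\E\|\x(i)\|^2$, for constants $c_1,c_2$.
\item[\textbf{3)}] \textbf{Weights}: There is one condition for each link model.
\begin{itemize}
\item[\textbf{3.1)}] \textbf{Square Summability}: $\sum_i\alpha^2(i)<\infty$.
\item[\textbf{3.2)}] \textbf{Block Summability}: Put $a(i)=\alpha(i)b(i)$ and $\tau_0=0$. Let $\tau_{k+1}$ be the first $t$ with $\sum_{\tau_k\le i<t}a(i)\ge1$. If there is none, set $\tau_{k+1}=\infty$ and stop. With $B_k=[\tau_k,\tau_{k+1})$, we require
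\[
\sum_k\sigma_k<\infty,\qquad\text{where}\qquad\sigma_k=\Big(\sum_{i\in B_k}\alpha^2(i)\Big)^{1/2}.
\]
\end{itemize}
\end{itemize}

Condition \textbf{3.2)} implies \textbf{3.1)}. It has a simple form in the usual cases.

\begin{lemma}\label{lem:blocks}
If $\sum_ia(i)<\infty$, and in particular if $b\equiv0$, then \textbf{3.2)} is equivalent to \textbf{3.1)}. If $\sum_ia(i)=\infty$, $b(i)>0$, and $\alpha(i)/b(i)$ is nonincreasing, then \textbf{3.2)} is equivalent to $\sum_i\alpha^{3/2}(i)b^{1/2}(i)<\infty$.
\end{lemma}
\begin{proof}
In the first case there are finitely many blocks. In the second, put $\kappa=\alpha/b$. Then $a=\kappa b^2$ is bounded, so $1\le\sum_{B_k}a\le M$ for a constant $M$. We have $\alpha^2=a\kappa$ and $\alpha^{3/2}b^{1/2}=a\kappa^{1/2}$. Hence both $\sigma_k$ and $\sum_{B_k}\alpha^{3/2}b^{1/2}$ lie between $\kappa^{1/2}(\tau_{k+1})$ and $M\kappa^{1/2}(\tau_k)$.
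\end{proof}

For example, let $\alpha(i)=(i+1)^{-\beta}$ with $1/2<\beta\le1$, and $b(i)=N(i+1)^{-\gamma}$ with $\gamma\ge0$. Then \textbf{3.2)} holds if and only if $3\beta+\gamma>2$.

\subsection{Maximal Inequalities for Filtered Martingale Noise}
Almost sure convergence requires a bound on the accumulated noise that is uniform in time. Such bounds are known when the filter is a contraction in a Hilbert norm~\cite{Kot} or in a 2-smooth norm~\cite{NV}. A general stochastic matrix is a contraction for the maximum norm, which is not smooth. Part 1) of the next theorem handles this case. Part 2) applies the Hilbert space bound one block at a time. The proof is in the Appendix.

\begin{theorem}[Maximal inequalities]\label{th:max}
For $i\ge s$, let $W(i)$ be $\F_i$-measurable stochastic matrices. Let $\xi(i)$ be square integrable, $\F_{i+1}$-measurable vectors with $\E[\xi(i)|\F_i]=0$. Define
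\[
\z(s)=0,\qquad \z(i+1)=W(i)\z(i)+\xi(i),\qquad z^*=\sup_{t\ge s}\|\z(t)\|_\infty .
\]
\begin{itemize}
\item[1)] If all the $W(i)$ are $\F_s$-measurable, then
\begin{equation}\label{eq:max1}
\E(z^*)^2\le4N\sum_{i\ge s}\E\|\xi(i)\|^2 .
\end{equation}
The factor $4N$ cannot be replaced by a number smaller than $N/4$.
\item[2)] Suppose that the column sums of $W(i)$ are at most $1+a(i)$, for constants $a(i)\ge0$. Let $[s,\infty)$ be partitioned into deterministic intervals $I_k$ with $\sum_{I_k}a(i)\le3/2$. Then
\begin{equation}\label{eq:max2}
\LL{z^*}\le5\sum_k\Big(\sum_{i\in I_k}\E\|\xi(i)\|^2\Big)^{1/2}.
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Proof of Convergence}
We compare the noisy trajectory with the noiseless ones that start from it at time $s$:
\[
\Delta(s)=\sup_{t\ge s}\|\x(t)-\Phi(t,s)\x(s)\|_\infty,\qquad
\overline\Delta(s)=\sup_{t\ge s}\|\x(t)-\overline\Phi(t,s)\x(s)\|_\infty .
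\]
Under \textbf{1.1)} and \textbf{3.1)}, respectively under \textbf{1.2)} and \textbf{3.2)}, define
\[
K(s)=2\Big(N\sum_{i\ge s}\alpha^2(i)\Big)^{1/2},\qquad\text{respectively}\qquad
K(s)=5\sum_k\Big(\sum_{i\in B_k,\ i\ge s}\alpha^2(i)\Big)^{1/2}.
\]
In both cases $K(s)\to0$. Fix $s_0$ such that $\alpha(i)\le1/(2N)$ for all $i\ge s_0$.

\begin{theorem}[\AND{} a.s.\ consensus]\label{th:main}
Let \textbf{2)} hold, together with either \textbf{1.1)} and \textbf{3.1)}, or \textbf{1.2)} and \textbf{3.2)}.
\begin{itemize}
\item[1)] $\E\sup_i\|\x(i)\|^2<\infty$. Both $\Delta(s)$ and $\overline\Delta(s)$ tend to zero a.s., and their $\mathcal L_2$ norms are at most $CK(s)$ for $s\ge s_0$, with $C$ independent of $s$.
\item[2)] On the event $\mathcal E$, $\x(i)$ converges a.s.\ and in mean square to $\theta\one$, for a square integrable random variable $\theta$.
\item[3)] Suppose in addition that $s_0=0$ and that $L(i)$ and $\n(i)$ do not depend on $\x(0)$. Then a.s.\ $\mathcal E$ occurs if and only if $\x(i)$ converges to a point of $\mathcal C$ for every $\x(0)$.
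\end{itemize}
\end{theorem}
\begin{proof}
By induction, every $\x(i)$ is square integrable. Write~\eqref{eq:main} as
\[
\x(i+1)=\overline W(i)\x(i)+\xi(i),\qquad
\xi(i)=-\alpha(i)\big[(L(i)-\Lb(i))\x(i)+\n(i)\big].
\]
Then $\E[\xi(i)|\F_i]=0$. Each entry of $(L(i)-\Lb(i))\uu$ is at most $2N\|\uu\|_\infty$ in modulus. So, with $c=2N^{3/2}+\sqrt{c_1}+\sqrt{Nc_2}$,
\begin{equation}\label{eq:xi}
\big(\E\|\xi(i)\|^2\big)^{1/2}\le c\,\alpha(i)\big(1+\LL{\,\|\x(i)\|_\infty}\big).
\end{equation}

Let $s\ge s_0$. The difference $\x(t)-\overline\Phi(t,s)\x(s)$ is the process $\z(t)$ of Theorem~\ref{th:max} for the matrices $\overline W(i)$. Under \textbf{1.1)}, \eqref{eq:max1} applies. Under \textbf{1.2)}, \eqref{eq:max2} applies with $I_k=B_k\cap[s,\infty)$, because $a(i)\le1/2$ for $i\ge s_0$.

Put $X(T)=\LL{\max_{s\le t\le T}\|\x(t)\|_\infty}$, which is finite. Apply Theorem~\ref{th:max} with $\xi(i)$ replaced by zero for $i\ge T$. By~\eqref{eq:xi},
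\[
X(T)\le X(s)+cK(s)\big(1+X(T)\big).
\]
For an $s$ with $cK(s)\le1/2$, this gives $X(T)\le2X(s)+1$ for all $T$. Hence $X=\LL{\sup_{t\ge0}\|\x(t)\|_\infty}$ is finite. Applying Theorem~\ref{th:max} again, for any $s\ge s_0$,
\[
\LL{\overline\Delta(s)}\le c(1+X)K(s).
\]
The process $\y(t)=\Phi(t,s)\x(s)$ solves~\eqref{eq:main} with zero noise, and $\|\y(t)\|_\infty\le\|\x(s)\|_\infty$. The same bound therefore holds for $\sup_t\|\y(t)-\overline\Phi(t,s)\x(s)\|_\infty$. Thus $\LL{\Delta(s)}\le2c(1+X)K(s)$.

For $t\ge s'\ge s\ge s_0$,
\[
\x(t)-\Phi(t,s')\x(s')=\big[\x(t)-\Phi(t,s)\x(s)\big]-\Phi(t,s')\big[\x(s')-\Phi(s',s)\x(s)\big],
\]
so $\Delta(s')\le2\Delta(s)$. Since $\Delta(s)\to0$ a.s.\ along a subsequence, it does so along the whole sequence. The same argument applies to $\overline\Delta$. This proves 1).

On $\mathcal E$, for each $s$, the sequence $\{\x(t)\}_{t\ge s}$ stays within $\Delta(s)$ of a sequence that converges to a point of $\mathcal C$. Letting $s\to\infty$ shows that it is a Cauchy sequence with limit in $\mathcal C$. Dominated convergence gives the mean square statement. This proves 2).

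For 3), the trajectories from two initial states that differ by $\uu$ differ by $\Phi(t,0)\uu$. On $\mathcal E$, consensus from one initial state therefore gives consensus from all of them. Conversely, consensus from all initial states implies that $\Phi(t,0)$ converges to a matrix with identical rows. Then so does $\Phi(t,s)=\Phi(t,0)\Phi(s,0)^{-1}$.
\end{proof}

Assumption \textbf{2)} covers the multiplicative noise example of~\cite{KM}, for which a finite limit was not established there. The general state dependent noise model of~\cite{KM} bounds only $\n_\perp$, in terms of $\x_\perp$. Replacing $\n(i)$ by $\n_\perp(i)$ does not change $\x_\perp(i)$, so in that model Theorem~\ref{th:main} gives $\x_\perp(i)\to0$ a.s.\ on $\mathcal E$.

We now give two cases with explicit connectivity conditions.

\begin{corollary}[Links balanced on average]\label{cor:bal}
Suppose that every $\Lb(i)$ is balanced, and let \textbf{2)} and \textbf{3.1)} hold. Then $\x(i)$ converges a.s.\ and in mean square, and its limit is constant on each component of $G_\infty$. In particular, the sensors reach a finite consensus a.s.\ on the event that $G_\infty$ is connected.
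\end{corollary}
\begin{proof}
Theorem~\ref{th:main} applies with $b\equiv0$. By L\'evy's lemma, $\{L(i)\}$ and $\{\Lb(i)\}$ a.s.\ have the same infinite flow graph. Apply Lemma~\ref{lem:flow} to $\overline\Phi(t,s)\x(s)$, and use $\overline\Delta(s)\to0$ as in the proof of part 2).
\end{proof}

If $\Lb(i)$ is constant and connected and $\sum_i\alpha(i)=\infty$, then $G_\infty$ is connected, and we recover \cite[Theorems 3 and 4]{KM}. The corollary also contains the convergence statement of \cite[Theorem 1]{LW}. That theorem allows signed and unbounded link gains, with nonnegative conditional means and bounded conditional moments. To reduce it to our setting, move $(L(i)-\Lb(i))\x(i)$ into $\n(i)$ and rescale $\alpha$. Its joint connectivity condition and monotone weights make $G_\infty$ connected, by L\'evy's lemma applied to each cut.

\begin{corollary}[Stationary directed links]\label{cor:stat}
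Let $\{L(i)\}$ be an $\F_0$-measurable, stationary, ergodic process. Suppose that some node reaches all the others in the digraph of $\E L(0)$. Let \textbf{2)} hold, and let $\alpha(i)$ be nonincreasing, with $\sum_i\alpha(i)=\infty$ and $\sum_i\alpha^2(i)<\infty$. Then $\x(i)\to\theta\one$ a.s.\ and in mean square.
\end{corollary}

The proof is in the Appendix. Neither balance nor a mixing rate is needed.

\subsection{Mean Square Error and Convergence Rate}
In Corollary~\ref{cor:bal}, suppose that $G_\infty$ is a.s.\ connected. Since $\one^T\Lb(i)=0$, the average $\one^T\x(i)/N$ is a martingale, and it converges to $\theta$ in $\mathcal L_2$. By orthogonality of its increments,
\[
\E\theta=r,\qquad
\E(\theta-r)^2=\frac1{N^2}\sum_i\alpha^2(i)\,\E\Big[\big(\one^TL(i)\x(i)+\one^T\n(i)\big)^2\Big].
\]
For undirected links, the term $\one^TL(i)\x(i)$ vanishes.

In the general setting of Theorem~\ref{th:main}, the limit of $\Phi(t,s)\x(s)$ on $\mathcal E$ is within $\Delta(s)$ of $\theta\one$. Its common entry lies between the extreme entries of each $\Phi(t,s)\x(s)$. Hence
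\[
\|\x(t)-\theta\one\|_\infty\le2\Delta(s)+\osc\big(\Phi(t,s)\x(s)\big),\qquad t\ge s\ge s_0 .
\]
Any rate for the noiseless algorithm thus gives a rate for the noisy one, at an additive cost of order $K(s)$. On a fixed undirected graph with i.i.d.\ link noise, the average alone moves after time $s$ by an amount of order $(\sum_{i\ge s}\alpha^2(i))^{1/2}$ in $\mathcal L_2$. So the bound on $\Delta(s)$ has the right order there.

\section{\AND: Necessity of the Conditions}\label{sec:nec}
\subsection{Undirected Links: A Complete Characterization}
Consider~\eqref{eq:link} on a random sequence of simple undirected graphs with edge sets $E(i)$, so that $A_{nl}(i)\in\{0,1\}$. The law of this sequence is arbitrary, except that we exclude the trivial case in which no link is ever up. The weights $\alpha(i)>0$ are also arbitrary.

\begin{theorem}[Necessary and sufficient condition]\label{th:iff}
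Let the $v_{nl}(i)$ be i.i.d.\ copies of a variable $v$, independent of the graphs. Suppose that $v$ has no atoms, and that it is either symmetric or has zero mean and finite variance. Put $\psi(\alpha)=\E\min(1,\alpha^2v^2)$. Then, for every $\x(0)$, up to a null set, $\x(i)$ converges to a point of $\mathcal C$ if and only if
\[
\text{(i)}\quad\sum_i|E(i)|\,\psi(\alpha(i))<\infty\qquad\text{and}\qquad\text{(ii)}\quad G_\infty\text{ is connected.}
\]
If $v$ has finite variance, (i) is equivalent to $\sum_i|E(i)|\,\alpha^2(i)<\infty$.
\end{theorem}
\begin{proof}
We condition on the graphs and treat them as deterministic. Call $i$ \emph{active} if $E(i)\neq\emptyset$. The function $\psi$ is positive and nondecreasing, so (i) implies $\alpha(i)L(i)\to0$. With finite variance, $\psi(\alpha)/\alpha^2\to\E v^2$ as $\alpha\to0$, which gives the last claim.

\emph{Suppose that (i) and (ii) hold.} In the finite variance case, put $v'_{nl}(i)=v_{nl}(i)$. Otherwise, put $v'_{nl}(i)=v_{nl}(i)$ if $\alpha(i)|v_{nl}(i)|\le1$, and $v'_{nl}(i)=0$ if not. The new variables have zero mean. By (i), the variances of $\alpha(i)v'_{nl}(i)$ are summable over all times and all links that are up. By (i) and the Borel--Cantelli lemma, $v'=v$ on these links for all large $i$, a.s.

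Let $\z_s(t)$ be the solution of~\eqref{eq:link} with noise $v'$ that starts from zero at time $s$. By~\eqref{eq:max1}, $\sup_t\|\z_s(t)\|_\infty\to0$ in $\mathcal L_2$ as $s\to\infty$, and hence a.s.\ along a subsequence. For large $s$, this supremum equals $\Delta(s)$. By Lemma~\ref{lem:flow} and (ii), the sequence $\{W(i)\}$ is ergodic. Consensus follows as in part 2) of Theorem~\ref{th:main}.

\emph{Suppose that (i) holds and (ii) fails.} Let $S$ be a component of $G_\infty$, and let $f(i)$ be the number of edges of $E(i)$ that leave $S$. Then $\sum_i\alpha(i)f(i)<\infty$. Let $h(\uu)$ be the average of $\uu$ over $S$ minus its average over the complement of $S$. Since the links are undirected,
\[
|h(W(i)\uu)-h(\uu)|\le2\alpha(i)f(i)\osc(\uu).
\]
Choose an active time $j$ such that $W(i)$ is stochastic for $i>j$ and $2\sum_{i>j}\alpha(i)f(i)<1/N$. If there are only finitely many active times, the last one will do. Take $\{n,l\}\in E(j)$, and let $\mathbf e_n$ be the $n$th unit vector. Since $|h(\mathbf e_n)|\ge1/N$, the numbers $|h(\Phi(t,j+1)\mathbf e_n)|$ are bounded away from zero.

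For $t>j$, $h(\x(t))$ is an affine function of $v_{nl}(j)$ with slope $\alpha(j)h(\Phi(t,j+1)\mathbf e_n)$. Given all the other noise variables, $h(\x(t))\to0$ for at most one value of $v_{nl}(j)$. As $v$ has no atoms, consensus has probability zero.

\emph{Suppose that (i) fails.} The increment of $\one^T\x(i)$ is $\alpha(i)$ times a sum of $2|E(i)|$ independent copies of $v$. Assume that $\one^T\x(i)$ converges with positive probability, and hence a.s.\ by the zero--one law. Subtract an independent copy of the noise. We obtain a series of independent symmetric terms, distributed as $\alpha(i)(v-\tilde v)$, whose partial sums converge along a subsequence. By L\'evy's maximal inequality the whole series converges. The three series theorem then gives
\[
\sum_i|E(i)|\,\tilde\psi(\alpha(i))<\infty,\qquad \tilde\psi(\alpha)=\E\min\big(1,\alpha^2(v-\tilde v)^2\big).
\]
If $v$ is symmetric, then $\mathbb P(|v-\tilde v|\ge u)\ge\mathbb P(|v|\ge u)/2$, so $\tilde\psi\ge\psi/2$. If $v$ has finite variance, both functions are comparable to $\min(1,\alpha^2)$. In either case (i) holds, a contradiction.
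\end{proof}

In particular, \textbf{3.1)} is necessary even on a fixed connected graph with Gaussian noise.

\subsection{State Dependent Links: The Block Condition Is Sharp}
Let $G$ be any connected simple undirected graph on the $N$ sensors, with Laplacian $L_G$ and algebraic connectivity $\lambda_2>0$. Fix $0<q\le\lambda_2/(4N)$, and put $g(i)=b(i)/N$. Consider the following model.
\begin{itemize}
\item Each edge of $G$ carries two directed links. If $x_l(i)<x_n(i)$, the link from $l$ to $n$ fails at time $i$ with probability $q$, independently of the other links and of the past. All other links are up.
\item $A_{nl}(i)=g(i)$ if the link from $l$ to $n$ is up, and $A_{nl}(i)=0$ otherwise.
\item $[\n(i)]_n=-\sum_lv_{nl}(i)$, summed over the links into $n$ that are up. The $v_{nl}(i)$ are i.i.d.\ standard Gaussian, independent of the coins that decide the failures.
\end{itemize}
Let $\F_i$ be generated by the coins and the noise before time $i$. For $b\equiv N$, this is exactly~\eqref{eq:link} with $A_{nl}(i)\in\{0,1\}$.

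\begin{theorem}[Divergence]\label{th:sharp}
Let $\alpha$ and $b$ be any sequences that satisfy \textbf{3.1)} but not \textbf{3.2)}. The model above satisfies \textbf{1.2)} and \textbf{2)}, and $\mathbb P(\mathcal E)=1$. Nevertheless, for every $\x(0)$, a.s.
\[
\osc(\x(i))\to0\qquad\text{and}\qquad x_n(i)\to+\infty\quad\text{for every }n .
\]
\end{theorem}
\begin{proof}
Assumption \textbf{2)} is clear. We have $\Lb(i)=g(i)(L_G-qH(i))$, where $H(i)$ is the Laplacian of the links that may fail at time $i$. So $\imb(\Lb(i))\le g(i)q(N-1)\le b(i)$. Since \textbf{3.1)} holds and \textbf{3.2)} fails, there are infinitely many blocks. Thus $\sum_ia(i)=\infty$ and $\sum_{B_k}a(i)\ge1$ for all $k$.

\emph{Step 1: the sensors agree.} The absolute row and column sums of $H(i)$ are at most $2N$, so $\|H(i)\|\le2N$. For every $\uu$,
\[
\uu_\perp^T\Lb(i)\uu\ge g(i)(\lambda_2-2Nq)\|\uu_\perp\|^2\ge\tfrac12g(i)\lambda_2\|\uu_\perp\|^2 .
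\]
Hence $V(i)=\|\x_\perp(i)\|^2$ satisfies, for a constant $C$,
\begin{equation}\label{eq:RS}
\E[V(i+1)|\F_i]\le\big(1+C\alpha^2(i)\big)V(i)-\frac{\lambda_2}{N}a(i)V(i)+C\alpha^2(i).
\end{equation}
By the Robbins--Siegmund theorem and $\sum_ia(i)=\infty$, $V(i)\to0$ a.s. The same inequality holds for each noiseless trajectory $\Phi(t,s)\uu$, so its oscillation tends to zero. For $s\ge s_0$, its largest entry is nonincreasing and its smallest entry is nondecreasing. It therefore converges to a point of $\mathcal C$, and $\mathbb P(\mathcal E)=1$.

\emph{Step 2: they agree slowly.} Write $D(i)=\osc(\x(i))$. We claim that
\begin{equation}\label{eq:slow}
\sum_ia(i)D(i)=\infty\quad\text{a.s.}
\end{equation}
Label two adjacent sensors $1$ and $2$, and put $w(j)=[\n(j)]_2-[\n(j)]_1$. Each entry of $\alpha(j)L(j)\x(j)$ is at most $a(j)D(j)$ in modulus. Summing the recursion for $x_1-x_2$ gives, for $s<t$,
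\[
\Big|\sum_{s\le j<t}\alpha(j)w(j)\Big|\le D(s)+D(t)+2\sum_{s\le j<t}a(j)D(j).
\]
For $k\ge1$, average this inequality over $s\in B_{k-1}$ and $t\in B_{k+1}$, with probabilities proportional to $a(s)$ and $a(t)$. These probabilities are at most $a(s)$ and $a(t)$. With $J_k=B_{k-1}\cup B_k\cup B_{k+1}$, we get
\begin{equation}\label{eq:Y}
|Y_k|\le3\sum_{j\in J_k}a(j)D(j),\qquad Y_k=\sum_{j\in J_k}p_{k,j}\,\alpha(j)w(j),
\end{equation}
where the $p_{k,j}\in[0,1]$ are deterministic and equal to $1$ for $j\in B_k$.

Given $\F_j$ and the failures at time $j$, $w(j)$ is a centered Gaussian variable. Its variance lies in $[1,2N]$, because at least one link between sensors $1$ and $2$ is up. Put $\nu_k^2=\sum_jp_{k,j}^2\alpha^2(j)\ge\sigma_k^2$. Conditioning successively, we find for all real $\lambda$
\[
\E[Y_k^2|\F_{\tau_{k-1}}]\ge\nu_k^2,\qquad \E[e^{\lambda Y_k}|\F_{\tau_{k-1}}]\le e^{N\lambda^2\nu_k^2}.
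\]
The second bound gives $\E[Y_k^4|\F_{\tau_{k-1}}]\le64N^2\nu_k^4$. By the Paley--Zygmund inequality,
\[
\mathbb P\big(|Y_k|\ge\sigma_k/2\,\big|\,\F_{\tau_{k-1}}\big)\ge\frac1{128N^2}.
\]
Choose a residue class of $k$ modulo $3$ along which $\sum\sigma_k=\infty$. Along this class the intervals $J_k$ are disjoint and consecutive, $Y_k$ is $\F_{\tau_{k+2}}$-measurable, and the $\sigma_k$ are bounded. L\'evy's lemma, applied to $\sigma_k$ times the indicator of $\{|Y_k|\ge\sigma_k/2\}$, gives $\sum|Y_k|=\infty$ a.s. With~\eqref{eq:Y}, this proves~\eqref{eq:slow}.

\emph{Step 3: the sum drifts.} When both links of an edge are up, their noiseless contributions to $\one^T\x$ cancel. When one fails, the lower sensor moves up and the higher one does not move down. Therefore
\[
\one^T\x(i+1)-\one^T\x(i)=Z_i-\alpha(i)\one^T\n(i),\qquad Z_i=\alpha(i)g(i)\sum|x_n(i)-x_l(i)|\ge0,
\]
where the sum runs over the edges $\{n,l\}$ with a failed link. The series $\sum_i\alpha(i)\one^T\n(i)$ is an $\mathcal L_2$ bounded martingale, so it converges a.s.

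Since $G$ is connected, some edge has $|x_n(i)-x_l(i)|\ge D(i)/N$. Hence
\[
\E[\min(1,Z_i)|\F_i]\ge q\min\big(1,a(i)D(i)/N^2\big).
\]
By~\eqref{eq:slow} and L\'evy's lemma, $\sum_iZ_i=\infty$ a.s. Thus $\one^T\x(i)\to+\infty$, and Step 1 completes the proof.
\end{proof}

Take $b\equiv N$ and $\alpha(i)=(i+1)^{-\beta}$ with $1/2<\beta\le2/3$. These weights satisfy the persistence condition of~\cite{KM}, and every link of $G$ is up with conditional probability at least $1-q$ at every step. Yet the sensors diverge.

The example also applies to the iteration $\x\leftarrow\x+\alpha(T\x-\x+\text{noise})$ studied in~\cite{BC}. There, a.s.\ convergence is proved for nonexpansive maps $T$ with a fixed point, martingale difference noise of bounded variance, and power steps with exponent in $(2/3,1]$. For $b\equiv N$, our model is such an iteration, with steps $N\alpha(i)$ and
\[
[T\x]_n=x_n-\frac1N\sum_{l:\{n,l\}\in G}\phi(x_n-x_l),\qquad \phi(u)=u-q\max(u,0).
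\]
This map fixes $\mathcal C$, preserves order, and commutes with adding constants. It is therefore nonexpansive for $\|\cdot\|_\infty$. The noise has bounded variance, since $\E V(i)$ is bounded by~\eqref{eq:RS}. So the result of~\cite{BC} fails for every exponent in $(1/2,2/3]$.

\section{Conclusion}\label{sec:concl}
Whether \AND{} tolerates channel noise depends on how the links react to the data. If their mean is exogenous or balanced, square summable weights suffice, and no connectivity is needed beyond what the noiseless algorithm requires. If unbalanced links can react to the states, the block condition \textbf{3.2)} is necessary and sufficient for the same guarantee. For general monotone weights and unrestricted links, it reads $\sum_i\alpha^{3/2}(i)<\infty$.

Our results concern martingale difference noise. For general directed links, they reduce consensus to the ergodicity of the noiseless products, and they give no graph criterion for that ergodicity beyond Corollaries~\ref{cor:bal} and~\ref{cor:stat}. We have not considered the repeated averaging algorithm $\mathcal{A-NC}$ of~\cite{KM}.

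\appendix[Proofs of Theorem~\ref{th:max}, Lemma~\ref{lem:flow}, and Corollary~\ref{cor:stat}]

\begin{proof}[Proof of Theorem~\ref{th:max}, part 1)]
We combine two known devices. One is the representation of a stochastic matrix as an average of maps, used for consensus in~\cite{PVFT}. The other is the decomposition of a tree into long paths~\cite{BF}. By monotone convergence, it suffices to consider $s\le t\le T$ with $T$ finite.

\emph{Maps.} Suppose first that each $W(i)$ is deterministic with entries in $\{0,1\}$. Then
\[
z_n(i+1)=z_{f_i(n)}(i)+\xi_n(i)
\]
for maps $f_i$ of $\{1,\dots,N\}$ into itself. Form a forest on the vertices $(n,t)$, $s\le t\le T$, in which the parent of $(n,i+1)$ is $(f_i(n),i)$. Give $(n,i+1)$ the label $\xi_n(i)$, and give the roots $(n,s)$ the label zero. Then $z_n(t)$ is the sum of the labels on the path from a root to $(n,t)$.

The \emph{lifetime} of a vertex is the latest time at which it has a descendant, counting the vertex itself. Link each vertex that has children to one child of greatest lifetime. These links partition the vertices into disjoint chains. All vertices of a chain have the same lifetime, and the chain has exactly one vertex at each time from its start until that lifetime.

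The partial sums of the labels along a chain $P$ form a martingale. Let $M_P$ be their largest modulus. By Doob's inequality and the disjointness of the chains,
\[
\sum_P\E M_P^2\le4\sum_i\E\|\xi(i)\|^2 .
\]
The path from a root to $(n,t)$ is a concatenation of initial segments of distinct chains. Each of these chains contains an ancestor of $(n,t)$, or $(n,t)$ itself. So it starts no later than $t$ and has lifetime at least $t$, and it therefore contains a vertex at time $t$. There are only $N$ such vertices, so the path meets at most $N$ chains. By the Cauchy--Schwarz inequality,
\[
|z_n(t)|^2\le N\sum_PM_P^2\qquad\text{for all }n,t .
\]
This proves~\eqref{eq:max1} for maps. The same proof works conditionally on $\F_s$.

\emph{General matrices.} For a sequence of maps $f=(f_s,\dots,f_{T-1})$, put
\[
\pi(f)=\prod_{i}\prod_{n}W_{n,f_i(n)}(i).
\]
These numbers are $\F_s$-measurable and form a probability distribution. Under it the maps $f_i$ are independent, and the matrix of $f_i$ has mean $W(i)$. Let $\z^f$ be the process defined by the maps $f$ and the same noise $\xi$. Since $\z(t)=\sum_{j<t}W(t-1)\cdots W(j+1)\xi(j)$, we have $\z(t)=\sum_f\pi(f)\z^f(t)$. By convexity,
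\[
\max_t\|\z(t)\|_\infty^2\le\sum_f\pi(f)\max_t\|\z^f(t)\|_\infty^2 .
\]
Taking expectations conditionally on $\F_s$, and using the case of maps, gives~\eqref{eq:max1}.

\emph{Lower bound.} Let $R_k$ be the stochastic matrix that copies coordinate $k$ onto coordinate $k+1$ and leaves the others unchanged. Define deterministic schedules recursively: $\mathcal S_N$ is empty, and
\[
\mathcal S_k=(R_k,\ \mathcal S_{k+1},\ R_k,\ \mathcal S_{k+1}).
\]
The schedule $\mathcal S_k$ does not change coordinates $1,\dots,k$. Run $\mathcal S_1$ and call it \emph{live}. At the first step of a live $\mathcal S_k$, $k<N$, add an independent fair sign to coordinate $k+1$. Declare the first copy of $\mathcal S_{k+1}$ live if the sign is $+1$, and the second copy live otherwise. Add no other noise.

This noise is a martingale difference sequence with $\sum_i\|\xi(i)\|^2=N-1$. At the start of the live $\mathcal S_k$, coordinate $k$ equals the number of positive signs drawn so far. Hence $z^*$ dominates a $\mathrm{Binomial}(N-1,1/2)$ variable, whose second moment is $N(N-1)/4$.
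\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}, part 2)]
Consider first a single interval, which we may take to start at $s$. For $t$ up to its right endpoint, put
\[
m(t)=\prod_{s\le j<t}(1+a(j))^{1/2}\in[1,e^{3/4}],\qquad \uu(t)=\z(t)/m(t).
\]
Then $\uu(t+1)=Q(t)\uu(t)+\xi(t)/m(t+1)$, where $Q(t)=W(t)/(1+a(t))^{1/2}$. By~\eqref{eq:l2}, $\|Q(t)\|\le1$. Define
\[
\Lambda(t)=\sum_{s\le j<t}\big(\|\uu(j)\|^2-\|Q(j)\uu(j)\|^2\big)\ge0,\qquad Y(t)=\big(\|\uu(t)\|^2+\Lambda(t)\big)^{1/2}.
\]
The variable $\Lambda(t+1)$ is $\F_t$-measurable, and $Y^2(t)=\|Q(t)\uu(t)\|^2+\Lambda(t+1)$. Since $\uu\mapsto(\|\uu\|^2+\Lambda)^{1/2}$ is convex, $Y$ is a submartingale. Also $\E Y^2(t+1)\le\E Y^2(t)+\E\|\xi(t)\|^2$. By Doob's inequality,
\[
\LL{\sup\nolimits_t\|\z(t)\|}\le2e^{3/4}\Big(\sum_i\E\|\xi(i)\|^2\Big)^{1/2},
\]
and $2e^{3/4}<5$.

In general, write $\z=\sum_k\z^{(k)}$, where $\z^{(k)}$ is driven by the noise in $I_k$ only. It vanishes before $I_k$, and its maximum norm does not increase after $I_k$. The bound for one interval and Minkowski's inequality give~\eqref{eq:max2}.
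\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Put $\y(i)=\Phi(i,s)\uu$. For large $i$, $W(i)$ is doubly stochastic. So $\y(i)$ is bounded and, for each $m$, the sum of its $m$ largest entries is eventually nonincreasing. The ordered entries therefore converge. Since $\y(i+1)-\y(i)\to0$, each entry converges.

Suppose that $y_n(\infty)>y_l(\infty)$, and let $S=\{m:y_m(\infty)\ge y_n(\infty)\}$. For some $\delta>0$ and all large $i$, the entries in $S$ exceed those outside $S$ by at least $\delta$. By balance, the total link weight $f(i)$ entering $S$ equals that leaving $S$, and
\[
\sum_{k\in S}[L(i)\y(i)]_k=\sum_{k\in S,\ m\notin S}\big(A_{mk}(i)y_k(i)-A_{km}(i)y_m(i)\big)\ge\delta f(i).
\]
Since $\sum_{k\in S}y_k(i)$ converges, $\sum_i\alpha(i)f(i)<\infty$. Thus $\{n,l\}$ is not an edge of $G_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
By Theorem~\ref{th:main}, it suffices to show that $\mathbb P(\mathcal E)=1$. Use the blocks $B_k$ for $b\equiv1$. For large $k$, they lie beyond $s_0$ and satisfy $1\le\sum_{B_k}\alpha\le2$. Fix a rooted spanning tree in the digraph of $\E L(0)$, and let $2\delta$ be the smallest mean weight of its links.

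For one such link, put $Y(i)=A_{nl}(i)-\E A_{nl}(0)$ and $\epsilon(j)=j^{-1}\E|Y(0)+\dots+Y(j-1)|$. Then $\epsilon(j)\le1$, and $\epsilon(j)\to0$ by the ergodic theorem. Since $\alpha$ is nonincreasing, summation by parts gives
\[
\sum_{i\in B_k}\alpha(i)Y(i)=\sum_{j\ge1}\omega_j\big(Y(\tau_k)+\dots+Y(\tau_k+j-1)\big),
\]
with $\omega_j\ge0$, $\sum_j\omega_j=\alpha(\tau_k)$, and $\sum_jj\omega_j\le2$. By stationarity, the $\mathcal L_1$ norm of this sum is at most $J\alpha(\tau_k)+2\sup_{j>J}\epsilon(j)$ for every $J$. It therefore tends to zero as $k\to\infty$.

Call $B_k$ \emph{good} if $\sum_{B_k}\alpha(i)A_{nl}(i)\ge\delta$ for every link of the tree. The probability that $B_k,\dots,B_{k+N-2}$ are all good tends to one. Hence a.s.\ this happens for infinitely many $k$.

For $i\ge s_0$, $W_{nn}(i)\ge e^{-2N\alpha(i)}$. So the product of the $W(i)$ over a good block has its diagonal and its tree entries at least $\eta=\delta e^{-4N}$. The product over $N-1$ consecutive good blocks then has all entries of the root's column at least $\eta^{N-1}$. It contracts $\osc$ by the factor $1-\eta^{N-1}$. Thus $\osc(\Phi(t,s)\uu)\to0$ a.s.\ for all $s\ge s_0$ and all $\uu$. Since the extreme entries of $\Phi(t,s)\uu$ are monotone in $t$, ergodicity follows.
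\end{proof}

\begin{thebibliography}{99}
\bibitem{KM} S. Kar and J. M. F. Moura, ``Distributed consensus algorithms in sensor networks with imperfect communication: Link failures and channel noise,'' \emph{IEEE Trans. Signal Process.}, vol.~57, 2009. arXiv:0711.3915.
\bibitem{HM} M. Huang and J. H. Manton, ``Coordination and consensus of networked agents with noisy measurements: Stochastic algorithms and asymptotic behavior,'' \emph{SIAM J. Control Optim.}, vol.~48, pp.~134--161, 2009.
\bibitem{TN09} B. Touri and A. Nedi\'c, ``Distributed consensus over network with noisy links,'' in \emph{Proc. 12th Int. Conf. Information Fusion}, 2009.
\bibitem{LZ} T. Li and J.-F. Zhang, ``Consensus conditions of multi-agent systems with time-varying topologies and stochastic communication noises,'' \emph{IEEE Trans. Automat. Control}, vol.~55, 2010.
\bibitem{HDNM} M. Huang, S. Dey, G. N. Nair, and J. H. Manton, ``Stochastic consensus over noisy networks with Markovian and arbitrary switches,'' \emph{Automatica}, vol.~46, pp.~1571--1583, 2010.
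\bibitem{LW} T. Li and J. Wang, ``Distributed averaging with random network graphs and noises,'' arXiv:1702.03478.
\bibitem{Huang} M. Huang, ``Stochastic approximation for consensus: A new approach via ergodic backward products,'' \emph{IEEE Trans. Automat. Control}, vol.~57, no.~12, 2012.
\bibitem{TN11} B. Touri and A. Nedi\'c, ``On ergodicity, infinite flow and consensus in random models,'' arXiv:1001.1890.
\bibitem{HT} J. M. Hendrickx and J. N. Tsitsiklis, ``Convergence of type-symmetric and cut-balanced consensus seeking systems,'' \emph{IEEE Trans. Automat. Control}, vol.~58, 2013.
\bibitem{TL} B. Touri and C. Langbort, ``On endogenous random consensus and averaging dynamics,'' arXiv:1401.3217.
\bibitem{CWCY} G. Chen, L. Y. Wang, C. Chen, and G. Yin, ``Critical connectivity and fastest convergence rates of distributed consensus with switching topologies and additive noises,'' arXiv:1510.07021.
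\bibitem{BC} M. Bravo and R. Cominetti, ``Stochastic fixed-point iterations for nonexpansive maps: Convergence and error bounds,'' arXiv:2208.04193.
\bibitem{Lari} E. Lari et al., ``Distributed maximum consensus over noisy links,'' arXiv:2403.18509.
\bibitem{Doob} J. L. Doob, \emph{Stochastic Processes}. Wiley, 1953.
\bibitem{RS} H. Robbins and D. Siegmund, ``A convergence theorem for non negative almost supermartingales and some applications,'' in \emph{Optimizing Methods in Statistics}. Academic Press, 1971.
\bibitem{Kot} P. Kotelenez, ``A submartingale type inequality with applications to stochastic evolution equations,'' \emph{Stochastics}, vol.~8, 1982.
\bibitem{NV} J. van Neerven and M. Veraar, ``Maximal inequalities for stochastic convolutions and pathwise uniform convergence of time discretisation schemes,'' arXiv:2006.06964.
\bibitem{PVFT} R. Parasnis, A. Verma, M. Franceschetti, and B. Touri, ``A random adaptation perspective on distributed averaging,'' arXiv:2206.12709.
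\bibitem{BF} M. A. Bender and M. Farach-Colton, ``The level ancestor problem simplified,'' \emph{Theoret. Comput. Sci.}, vol.~321, 2004.
\end{thebibliography}
\end{document}
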